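\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ou}{\overline{u}}

\begin{document}

\title[Joining rigidity for time-changes]{A short proof of joining rigidity for time-changes of unipotent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tang's cohomological criterion. A unipotent flow on $SO_0(n,1)/\Gamma$ is disjoint from a time-changed unipotent flow on an irreducible semisimple quotient, unless the time-change function is cohomologous to $1$. The function is only assumed to be bounded above and below and to have polynomial decay of correlations. Tang's additional hypotheses on smoothness, weights and transfer functions are not needed, and his invariance theorem and algebraic criterion follow as consequences.
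\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
This paper concerns the joinings of a unipotent flow with a time-change of another one. We fix the following data:
\begin{itemize}
\item the group $G_X=SO_0(n_X,1)$, $n_X\geq2$, and a connected semisimple Lie group $G_Y$ with finite center and no compact factors;
\item quotients $X=G_X/\Gamma_X$ and $Y=G_Y/\Gamma_Y$ by irreducible lattices, with Haar probability measures $\mu$ and $m_Y$;
\item nontrivial unipotent flows $u_X^t=\exp(tU_X)$ and $u_Y^t=\exp(tU_Y)$;
\item a function $\tau\in\mathbf K(Y)$ with $m_Y(\tau)=1$, the time-change $\tilde u_Y^t$ that it defines, and the $\tilde u_Y^t$-invariant measure $d\nu=\tau\,dm_Y$.
\end{itemize}
Here $\mathbf K(Y)$ is Ratner's class of positive measurable functions $\tau$ such that $\tau^{\pm1}$ are bounded and, for some $\kappa_\tau>0$,\footnote{In \cite{Tan21} this condition is printed with $\nu$ in place of $m_Y$. By mixing, only $\tau\equiv1$ would satisfy it in that form.}
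\[
\int_Y\tau(y)\tau(u_Y^ty)\,dm_Y(y)-m_Y(\tau)^2=O(|t|^{-\kappa_\tau}).
\]
A \emph{joining} of two systems is an invariant probability measure on their product with the given marginals. It is \emph{nontrivial} if it is not the product measure, and the systems are \emph{disjoint} if they have no nontrivial joining.

Ratner classified the joinings of horocycle flows in \cite{Rat83} and treated their time-changes in \cite{Rat86,Rat87}. Dong, Kanigowski and Wei \cite{DKW18} compared such time-changes with other unipotent flows. Tang \cite{Tan21} took up the case of arbitrary $n_X$. His starting point is the following result \cite[Theorem 1.1]{Tan21}, which we reprove. (We use the numbering of the arXiv version.)

\begin{thm}[Compact extension]\label{thm:compact}
Let $(Y,\nu,S^t)$ be any measure-preserving action of $\R$ or $\mathbf Z$ on a standard probability space, and let $\rho=\int\rho_y\,d\nu(y)$ be a nontrivial ergodic joining of $u_X^t$ and $S^t$. Then there are $n\geq1$ and a compact subgroup $C^\rho\subset C_{G_X}(u_X)$ such that almost every $\rho_y$ is the average of the invariant probability measures on $n$ distinct $C^\rho$-orbits.
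\end{thm}

The main theorem is the next one.

\begin{thm}[Cohomological criterion]\label{thm:main}
If $u_X^t$ and $\tilde u_Y^t$ have a nontrivial ergodic joining, then there is a measurable $f:Y\to\R$ such that, for almost every $y$ and all $t$,
\begin{equation}\label{eq:cob}
\int_0^t\bigl(\tau(u_Y^ry)-1\bigr)\,dr=f(u_Y^ty)-f(y).
\end{equation}
\end{thm}

\begin{rem}
By \eqref{eq:cob}, the functions $1$ and $\tau$ are jointly cohomologous via every joining of $u_X^t$ and $u_Y^t$. Joint cohomology is the conclusion of \cite[Theorem 1.3]{Tan21}, which makes three further assumptions: $\tau\in C^1(Y)$; all weights in $C_{\g_Y}(U_Y)$ are at most $2$; and $\tau\circ c-\tau$ has an $L^1$ transfer function for each $c\in C_{G_Y}(u_Y)$ of positive weight.
\end{rem}

Once \eqref{eq:cob} is known, $\Theta(y)=u_Y^{f(y)}y$ conjugates $\tilde u_Y^t$ to $u_Y^t$, so Ratner's measure classification applies. This gives the next two statements, which contain \cite[Theorems 1.2 and 1.6]{Tan21}.

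\begin{thm}[Algebraic criterion]\label{thm:alg}
Every nontrivial ergodic joining $\rho$ of $u_X^t$ and $\tilde u_Y^t$ is a finite extension of $\nu$. Moreover, there is a covering homomorphism $\varphi:G_Y\to G_X$ with $\varphi(u_Y^t)=u_X^t$ such that $R_g=\varphi(g)\times\Theta^{-1}g\Theta$ preserves $\rho$ for all $g\in G_Y$.
\end{thm}

Let $a_X^s$ and $a_Y^s$ be the diagonal subgroups of $\mathfrak{sl}_2$-triples through $U_X$ and $U_Y$, parametrized so that $a^su^ta^{-s}=u^{e^st}$.

\begin{cor}[Extra invariance]\label{cor:inv}
Let $\rho$ be as in Theorem \ref{thm:alg}. For $g\in C_{G_Y}(u_Y)$ and for $g=a_Y^s$ there are $\alpha(g,\cdot):Y\to\R$ and $\beta(g)\in C_{G_X}(u_X)$ with the following properties.
\begin{enumerate}
\item On $C_{G_Y}(u_Y)$, $\alpha$ is a cocycle, $\alpha(c,\cdot)$ is a transfer function for $\tau\circ c-\tau$, and $\beta$ is a homomorphism with $\ker d\beta=\R U_Y$.
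\item The maps $S_c(x,y)=(\beta(c)x,\tilde u_Y^{-\alpha(c,y)}(cy))$ form a $\rho$-preserving action of $C_{G_Y}(u_Y)$. It commutes with $u_X^t\times\tilde u_Y^t$, and $S_{u_Y^t}=\id$.
\item The maps $S_{a_Y^s}(x,y)=(\beta(a_Y^s)a_X^sx,\tilde u_Y^{-\alpha(a_Y^s,y)}(a_Y^sy))$ form a $\rho$-preserving flow. Conjugation by $S_{a_Y^s}$ sends $u_X^t\times\tilde u_Y^t$ to $u_X^{e^st}\times\tilde u_Y^{e^st}$, and $S_c$ to $S_{a_Y^sca_Y^{-s}}$.
\end{enumerate}
\end{cor}

The ergodic components of a joining of ergodic flows are again joinings. Hence Theorems \ref{thm:main} and \ref{thm:alg} yield:

\begin{cor}[Disjointness]
If $\tau$ is not measurably cohomologous to $1$, or if $\g_Y\not\cong\mathfrak{so}(n_X,1)$, then $u_X^t$ and $\tilde u_Y^t$ are disjoint.
\end{cor}

Functions of the first kind are constructed in \cite{Tan20}. We do not consider the companion results \cite[Theorems 1.8 and 1.10]{Tan21}, in which the time-change is on $X$.

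\subsection{Method and related work}
By Theorem \ref{thm:compact}, a joining gives a multivalued map $\Psi$ from $Y$ to $X$. Following Ratner \cite{Rat86,Rat87}, we study its renormalizations $\Psi_s=a^{-s}\circ\Psi\circ a^s$. The main difficulty is to prove that they converge.

Tang first constructs and merges blocks of matched times and applies Solovay's combinatorial lemma. From this he deduces invariance along the centralizer and the diagonal. He then treats the opposite unipotent direction by a $C^1$ shearing estimate, obtains convergence from the $L^1$ hypothesis, and applies measure classification. Artigiani, Flaminio and Ravotti \cite{AFR22} extend the block method to isomorphisms between time-changes on general semisimple quotients. For flows that are not loosely Kronecker, Lindenstrauss and Wei \cite{LW25} and Nguyen and Wei \cite{NW26} prove rigidity of isomorphisms and factor maps under merely integrable time-changes. They too begin with compatibility along the diagonal, and they get convergence along a subsequence from a pointwise ergodic theorem for $SL_2(\R)$-actions with a spectral gap.

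Our proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item A counting estimate (Proposition \ref{prop:count}) shows that $\Psi_s$ is asymptotically $SL_2$-equivariant.
\item By the spectral gap, the logarithm of the distance from $\Psi_s$ to $\Psi_{s'}$ is concentrated. It cannot concentrate at a fixed small scale, because $SL_2$ expands small distances. By continuity in $s'$ it stays below that scale, so $\Psi_s$ is Cauchy in measure.
\item The same counting estimate, applied to $\Psi_s$ and the limit, gives \eqref{eq:cob}.
\end{itemize}
This uses no blocks, no derivatives of $\tau$, no invariance along the centralizer or the diagonal, and no measure classification. Besides the ergodic theorems of Birkhoff and Moore, the one substantial input is the strong spectral gap of $Y$. This is also the source of the polynomial mixing quoted in \cite{Tan21}.

Several ideas are borrowed. Section \ref{sec:I} is a condensed form of the argument of \cite{Rat83,Wit85,Tan21}. Proposition \ref{prop:count} replaces Ratner's basic lemma \cite{Rat86}, and it keeps her device of applying the diagonal flow to lift an identity from $X$ to $G_X$. Sorting matched times by scale is a technique from the study of Kakutani equivalence \cite{KVW21}. The passage from almost equivariant maps to equivariant ones is in the spirit of \cite{AE12,ITD16}, and playing a spectral gap against a continuous deformation is familiar from Popa's work \cite{Pop08}.

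\subsection{Structure of the paper}
Section \ref{sec:pre} fixes notation and states the standard facts that we use. Theorem \ref{thm:compact} is proved in Section \ref{sec:I}, and the counting estimate in Section \ref{sec:II}. Section \ref{sec:ren} shows that the renormalizations converge. In Section \ref{sec:app} we deduce Theorem \ref{thm:main}, and then Theorem \ref{thm:alg} and Corollary \ref{cor:inv}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}
Let $H$ be the universal cover of $SL_2(\R)$, and let $u^t$, $a^s$, $\ou^r$ be its one-parameter subgroups lying over
\[
\begin{bmatrix}1&t\\0&1\end{bmatrix},\qquad
\begin{bmatrix}e^{s/2}&0\\0&e^{-s/2}\end{bmatrix},\qquad
\begin{bmatrix}1&0\\r&1\end{bmatrix}.
\]
By the Jacobson--Morozov theorem, $H$ maps to $G_X$ and $G_Y$ so that $u^t$ goes to $u_X^t$ and $u_Y^t$. Thus $H$ acts on both spaces, and we usually omit the subscripts. We write $G=G_X$, $\g=\g_X$ and $U=U_X$. By Moore's theorem \cite[\S2.2]{Zim84}, an element of $G_X$ or $G_Y$ that generates an unbounded subgroup acts ergodically on $X$ or $Y$, respectively. The notation $A\ll B$ means $A=O(B)$.

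\subsection{Weights}
We have $\g=\g^-\oplus\g^0\oplus\g^+$, where $\Ad(a^s)$ acts on the summands by $e^{-s}$, $1$, $e^s$. Write $v=v^-+v^0+v^+$ accordingly. Let $P^\pm$ be the parabolic subgroup with Lie algebra $\g^0\oplus\g^\pm$. The group $N=\exp\g^+\cong\R^{n_X-1}$ is normal in $P^+$. The centralizer of $H$ in $G$ is the compact group $M\cong SO(n_X-2)$, which lies in $P^+\cap P^-$. The centralizer of $u^1$ is $C=M\ltimes N$.

As an $H$-module, $\g=\mathfrak m\oplus V$, where $V$ is a sum of three-dimensional irreducible modules. All our shearing arguments use the polynomial
\[
q_v(t)=(\Ad(u^t)v)^+=v^++t[U,v^0]+\tfrac12t^2[U,[U,v^-]].
\]
The decomposition of $\g$ shows that
\begin{itemize}
\item the coefficient of $t^2$ has norm comparable to $|v^-|$;
\item $q_v$ is constant only if $v$ lies in the Lie algebra $\mathfrak c=\mathfrak m\oplus\g^+$ of $C$;
\item the linear map $v\mapsto q_v$ is injective on $V$.
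\end{itemize}

Fix an $M$-invariant inner product on $\g$ for which $\g^-$, $\g^0$, $\g^+$ are orthogonal and $|U|=1$. It defines a right-invariant metric $d_G$ on $G$ and a quotient metric $d$ on $X$. Each $g\in G$ acts on $X$ as a Lipschitz map and moves points by at most $d_G(g,e)$. If $d(x,x')$ is smaller than a constant depending only on $G$, then $x'=\exp(v)x$ with $|v|\leq2d(x,x')$.

Let $X_0$ be the set of points of $X$ whose stabilizer in $P^+$ is trivial. It is $P^+$-invariant. It is also conull: since $G$ is simple with trivial center, $\{g:g\gamma g^{-1}\in P^+\}$ is a proper analytic subset of $G$ for each $\gamma\neq e$. By compactness and the discreteness of $\Gamma_X$, every compact $K\subset X_0$ admits an $\epsilon>0$ such that
\begin{equation}\label{eq:inj}
x\in K,\quad gx=x,\quad d_G(g,M)\leq6\epsilon\qquad\Longrightarrow\qquad g=e.
\end{equation}

\subsection{Time-changes}
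The function $z(y,t)=\int_0^t\tau(u^ry)\,dr$ is a cocycle over $u^t$, and the time-change is defined by $\tilde u^{z(y,t)}y=u^ty$. We may assume that $\kappa_\tau<1$, and we put $\kappa=\kappa_\tau/4$. The decay of correlations enters only through the following estimate (compare \cite[Lemma 3.1]{Rat86}).

\begin{lem}\label{lem:dev}
The function $\Delta(y)=\sup_{t>0}t^{\kappa-1}|z(y,t)-t|$ is finite almost everywhere.
\end{lem}

\begin{proof}
Integrating the correlation bound gives $\|z(\cdot,t)-t\|_2^2\ll t^{2-4\kappa}$. Hence $|z(y,t)-t|\leq t^{1-\kappa}$ outside a set of measure $O(t^{-2\kappa})$. Apply the Borel--Cantelli lemma along $t_k=k^{1/\kappa}$. This suffices, because $z(y,\cdot)$ is Lipschitz and $t_{k+1}-t_k\ll t_k^{1-\kappa}$.
\end{proof}

\subsection{Spectral gap}
Under our assumptions $Y$ has a \emph{strong spectral gap}: some tensor power of $L^2_0(Y,m_Y)$ is weakly contained in the regular representation of $G_Y$. See \cite[Introduction]{KS09} and \cite{KM99}, and \cite{CHH88} for this formulation.

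The subgroup of $G_Y$ generated by $u^1$ and $\ou^1$ is discrete and nonamenable, since its adjoint image is a discrete copy of $SL_2(\mathbf Z)$ or $PSL_2(\mathbf Z)$. It therefore has no almost invariant vectors in that tensor power, and hence none in $L^2_0(Y,m_Y)$. In other words,
\begin{equation}\label{eq:gap}
\|F-m_Y(F)\|_2\ll\|F\circ u^1-F\|_2+\|F\circ\ou^1-F\|_2\qquad\text{for all }F\in L^2(m_Y).
\end{equation}

\section{Shearing I, the fibers of a joining}\label{sec:I}

\subsection{Compact extensions}
We start with a standard observation.

\begin{lem}\label{lem:prod}
If a joining $\rho$ is invariant under $g\times\id$, where $g$ is ergodic on the first factor, then $\rho$ is the product measure.
\end{lem}

\begin{proof}
For every measurable $B$, the measure $\rho(\,\cdot\times B)$ is $g$-invariant and is dominated by the first marginal. So it is a multiple of that marginal.
\end{proof}

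\begin{proof}[Proof of Theorem \ref{thm:compact}]
Consider the test functions $F(x,y)=F_0(x)\mathbf 1_B(y)$, where $F_0\in C_c(X)$ and $B$ belongs to a countable generating algebra of $Y$. By the theorems of Birkhoff and Egorov and the separability of $C_0(X)$, there is a set $\Omega$ with $\rho(\Omega)>0$ on which the ergodic averages of each test function converge uniformly.

We claim that if $(x,y)$ and $(\exp(v)x,y)$ lie in $\Omega$ and $|v|$ is small enough, then $v\in\mathfrak c$. Otherwise there are counterexamples $x_k,y_k,v_k$ with $v_k\to0$. As $q_{v_k}$ is not constant, we can choose $T_k\to\infty$ with $\max_{[0,T_k]}|q_{v_k}|=1$. Then $|v_k^-|\ll T_k^{-2}$, so
\[
\Ad(u^t)v_k-q_{v_k}(t)=v_k^-+v_k^0+t[U,v_k^-]\to0
\]
uniformly on $[0,T_k]$. Along a subsequence, $\Ad(u^{rT_k})v_k$ therefore converges uniformly in $r\in[0,1]$ to a nonzero polynomial $q(r)$ with values in $\g^+$.

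Let $0\leq r<r'\leq1$, and put $F_r=F\circ(\exp q(r)\times\id)$, which is again a test function. Over the times in $[rT_k,r'T_k]$, average $F$ along the orbit of $(\exp(v_k)x_k,y_k)$ and $F_r$ along the orbit of $(x_k,y_k)$. These averages tend to $\rho(F)$ and $\rho(F_r)$. By the uniform continuity of $F_0$, the two limits are arbitrarily close when $r'$ is close to $r$. Thus $\exp q(r)\times\id$ preserves $\rho$. When $q(r)\neq0$, this contradicts Moore's theorem and Lemma \ref{lem:prod}. The claim follows.

For $x\in X_0$, define a finite measure on $C$ by $\omega_{x,y}(B)=\rho_y(Bx)$. Since $\rho_{S^ty}=u^t_*\rho_y$, ergodicity shows that $\omega_{x,y}$ is $\rho$-almost everywhere equal to a fixed measure $\omega$. By the claim, each fiber of $\Omega$ meets only countably many $C$-orbits, so $\omega\neq0$. For a typical $(x,y)$ and $\omega$-almost every $c$, we have $\omega_{cx,y}=\omega_{x,y}$, that is, $\omega(Bc)=\omega(B)$ for all $B$. So $\omega$ is carried by its right stabilizer, a closed subgroup $C^\rho$ of $C$. Hence $\omega$ is a finite Haar measure on $C^\rho$, and $C^\rho$ is compact. Finally, $\rho_y(C^\rho x)=\omega(C)$ almost everywhere, which forces $\omega(C)=1/n$ for an integer $n$.
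\end{proof}

\subsection{The map $\Psi$}
From now on $\rho$ is a nontrivial ergodic joining of $u_X^t$ and $\tilde u_Y^t$. The compact group $C^\rho$ fixes a point of the Euclidean space $C/M$, so it is conjugate in $C$ to a subgroup of $M$. In proving Theorem \ref{thm:main} we may replace $\rho$ by $(c\times\id)_*\rho$ with $c\in C$, and so we assume that $C^\rho\subset M$.

Let $Z$ be the space of nonempty subsets of $X$ that are unions of at most $n$ orbits of $M$, with the Hausdorff metric $d$. It is complete and separable, and $H$ acts on it by Lipschitz maps. Define $\Psi:Y\to Z$ by $\Psi(y)=M\cdot\supp\rho_y$. Then
\begin{equation}\label{eq:equiv}
\Psi(u^ty)=u^{z(y,t)}\Psi(y).
\end{equation}
A map that intertwines two flows almost everywhere for each $t$ can be changed on a null set so that it does so for all $t$ on an invariant conull set \cite[Proposition B.5]{Zim84}. We always make this change, and we only consider points of that set.

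Each $M$-orbit in $\Psi(y)$ has $\rho_y$-measure at least $1/n$. Hence every $M$-invariant Borel set $B\subset X$ satisfies
\begin{equation}\label{eq:tight}
m_Y\{y:\Psi(y)\not\subset B\}\leq n\|\tau^{-1}\|_\infty\,\mu(X\setminus B).
\end{equation}

\section{Shearing II, counting matched times}\label{sec:II}

Put $\eta=\kappa/6$. Fix an $M$-invariant compact set $K\subset X_0$ of positive measure, and a small $\epsilon\in(0,1)$ satisfying \eqref{eq:inj}. For an integer $J\geq1$, let
\[
X_J=\{x:\text{for each integer $j\geq J$ there is $i\in[(1-\eta)j,j]$ with }a^{-i}x\in K\}.
\]
These sets are $M$-invariant, and $\mu(X_J)\to1$ by the ergodic theorem for $a^s$.

\begin{defn}[Clocks]
A real function $\sigma$ on a set $A\subset\R$ is a \emph{$D$-clock} if
\[
|\sigma(t')-\sigma(t)-(t'-t)|\leq D|t'-t|^{1-\kappa}\qquad\text{for all }t,t'\in A.
\]
\end{defn}

For instance, by the cocycle identity, $z(y,\cdot)$ is a $D$-clock on $\{t:\Delta(u^ty)\leq D\}$.

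\begin{prop}[Counting estimate]\label{prop:count}
Let $D\geq1$, let $J$ be sufficiently large in terms of $D$, and put $\delta=\epsilon e^{-J}$. Let $\Phi,\Phi'\in Z$ and $T\geq1$, and let $\sigma,\sigma'$ be $D$-clocks on a set $A\subset[0,T]$ with $\Leb(A)\geq T/2$. Suppose that for each $t\in A$ we are given $x_t\in X_J$ and $v_t\in\g$ with
\[
x_t\in u^{\sigma(t)}\Phi,\qquad\exp(v_t)x_t\in u^{\sigma'(t)}\Phi',\qquad|v_t|\leq\delta.
\]
Then $|v_t^-|<T^{-1-\eta}$ for some $t\in A$.
\end{prop}

\begin{proof}
In this proof $\Leb$ denotes outer measure. The implied constants depend on $D$ and the fixed data, but not on $J$, $T$, $\Phi$ or $\Phi'$.

Suppose that the conclusion fails. Define the \emph{level} of $t\in A$ to be the integer $j$ with $\epsilon e^{-j-1}<|v_t^-|\leq\epsilon e^{-j}$. Then $j\geq J$ and $e^j\leq T^{1+\eta}$, so $e^{(1-2\eta)j}\leq T$. Define the \emph{type} of $t$ to be the pair of $M$-orbits in $\Phi$ and $\Phi'$ that contain $u^{-\sigma(t)}x_t$ and $u^{-\sigma'(t)}\exp(v_t)x_t$. There are at most $n^2$ types.

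Let $B$ be the set of times of level $j$ and of a given type in some interval of length $e^{(1-2\eta)j}$. We claim that
\begin{equation}\label{eq:sparse}
\Leb(B)\ll e^{(1-3\eta)j}.
\end{equation}
Granting this, cover $[0,T]$ by at most $2Te^{-(1-2\eta)j}$ such intervals, and sum over types and levels. We get $\Leb(A)\ll T\sum_{j\geq J}e^{-\eta j}$, which is a contradiction for large $J$.

To prove \eqref{eq:sparse}, fix $t_0\in B$ and choose $i\in[(1-\eta)j,j]$ such that $x=a^{-i}x_{t_0}$ lies in $K$. For $t\in B$, the vector $w_t=\Ad(a^{-i})v_t$ satisfies
\[
|w_t|\leq2\epsilon,\qquad|w_t^+|\leq e^{-i},\qquad|w_t^-|\gg e^{i-j}.
\]
Put
\[
r=e^{-i}(t-t_0),\qquad p=e^{-i}(\sigma(t)-\sigma(t_0)),\qquad p'=e^{-i}(\sigma'(t)-\sigma'(t_0)).
\]
Then $|r|\leq e^{-\eta j}$ and $|p-r|,|p'-r|\leq De^{-\kappa i}$. In particular $|r|,|p|,|p'|\leq\epsilon$ when $J$ is large. Since $t$ and $t_0$ have the same type, there are $k,k'\in M$ with $a^{-i}x_t=ku^px$ and
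\[
\exp(w_t)\,ku^px=k'u^{p'}\exp(w_{t_0})\,x.
\]
By \eqref{eq:inj} we may cancel $x$. Rearranging the resulting identity in $G$ gives
\[
\exp(\Ad(u^r)w_{t_0})=u^{r-p'}k'^{-1}\exp(w_t)\,ku^{p-r}.
\]
The right side is within $O(e^{-\kappa i})$ of $k'^{-1}\exp(w_t^-+w_t^0)k\in P^-$. The left side is near the identity, where the logarithm is Lipschitz and maps $P^-$ into $\g^-\oplus\g^0$. Taking the $\g^+$-component of the logarithm, we obtain
\[
|q_{w_{t_0}}(r)|\ll e^{-\kappa i}.
\]

Some coordinate of $q_{w_{t_0}}$ is a quadratic polynomial whose leading coefficient has size $\gg e^{i-j}$. So $r$ lies within $O((e^{-\kappa i}e^{j-i})^{1/2})$ of one of its two complex roots, and these roots do not depend on $t$. Hence
\[
\Leb(B)\ll e^i(e^{-\kappa i}e^{j-i})^{1/2}=e^{(j+(1-\kappa)i)/2}\leq e^{(1-\kappa/2)j},
\]
which is \eqref{eq:sparse}.
\end{proof}

\section{Renormalization}\label{sec:ren}

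For $s\geq0$, put $\Psi_s(y)=a^{-s}\Psi(a^sy)$ and $z_s(y,t)=e^{-s}z(a^sy,e^st)$. Then, for $t\geq0$,
\begin{equation}\label{eq:ren}
\Psi_s(u^ty)=u^{z_s(y,t)}\Psi_s(y),\qquad|z_s(y,t)-t|\leq e^{-\kappa s}\Delta(a^sy)\,t^{1-\kappa}.
\end{equation}
Since $a^s$ preserves $\mu$ and $m_Y$ and commutes with $M$, every $\Psi_s$ satisfies \eqref{eq:tight}. Convergence in measure always refers to $m_Y$.

\subsection{Asymptotic equivariance}

\begin{prop}\label{prop:equiv}
For every $h\in H$, we have $d(\Psi_s(hy),h\Psi_s(y))\to0$ in measure as $s\to\infty$.
\end{prop}

\begin{proof}
The elements $h$ with this property form a subgroup, because $H$ preserves $m_Y$ and acts on $Z$ by Lipschitz maps. By \eqref{eq:ren} this subgroup contains every $u^t$. The elements $u^t$ and $\ou^1$ generate $H$, so it suffices to treat $h=\ou^1$.

Put $r=e^{-s}$, $\Phi=\Psi(y)$ and $\Phi'=\ou^{-r}\Psi(\ou^ry)$. If $y=a^sy_0$, then $a^{-s}\Phi=\Psi_s(y_0)$ and $a^{-s}\Phi'=\ou^{-1}\Psi_s(\ou^1y_0)$. So we have to show that
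\begin{equation}\label{eq:goal}
d(a^{-s}\Phi,a^{-s}\Phi')\to0\quad\text{in measure.}
\end{equation}
Let $T=r^{-1/(1+\eta/2)}$, so that $rT\to0$ and $T^{-1-\eta}=o(r)$. Let $\theta(t)=t/(1-rt)$. Multiplying matrices gives
\begin{equation}\label{eq:comm}
u^{\theta(t)}\ou^r=b_tu^t,\qquad\text{where $b_t$ lies over }\begin{bmatrix}(1-rt)^{-1}&0\\r&1-rt\end{bmatrix}.
\end{equation}
The path $b_t$ is continuous and $b_0=\ou^r$. Hence, as $s\to\infty$, we have $b_t\to e$ in $H$ uniformly for $t\in[0,2T]$.

Fix $\zeta>0$. By Lemma \ref{lem:dev}, \eqref{eq:tight} and Lusin's theorem, we can choose in turn
\begin{itemize}
\item a number $D\geq1$,
\item constants $J,\delta$ for which Proposition \ref{prop:count} holds with $3D$ in place of $D$,
\item a compact set $E\subset Y$ with $m_Y(E)>1-\zeta$,
\end{itemize}
such that $\Psi|_E$ is continuous, and $\Delta\leq D$ and $\Psi\subset X_J$ on $E$. Let
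\[
A=\{t\in[0,T]:u^ty\in E\text{ and }u^{\theta(t)}\ou^ry\in E\}.
\]
By Markov's inequality, all $y$ outside a set of measure $5\zeta$ satisfy $\Leb(A)\geq T/2$ and $\ou^ry\in E$. The estimates below are uniform over such $y$, for large $s$.

\smallskip
\noindent\textbf{The clocks.} Define
\[
\sigma(t)=z(y,t),\qquad\xi(t)=z(\ou^ry,\theta(t)),\qquad\sigma'(t)=\theta^{-1}(\xi(t))=\frac{\xi(t)}{1+r\xi(t)}.
\]
We know that $\sigma$ is a $D$-clock on $A$, and we check that $\sigma'$ is a $3D$-clock. As $\ou^ry\in E$, we have $|\xi-\theta|\leq2DT^{1-\kappa}$ on $[0,T]$. On that interval it follows that $0\leq\sigma'\leq2T$ and
\[
(1-rt)(1+r\xi(t))=1+r(1-rt)(\xi(t)-\theta(t))=1+o(T^{-\kappa}).
\]
For $t<t'$ in $A$ we have
\[
\theta(t')-\theta(t)=\frac{t'-t}{(1-rt)(1-rt')},\qquad
\sigma'(t')-\sigma'(t)=\frac{\xi(t')-\xi(t)}{(1+r\xi(t))(1+r\xi(t'))}.
\]
Since $u^{\theta(t)}\ou^ry\in E$, the increments of $\xi$ and $\theta$ differ by at most $2D(t'-t)^{1-\kappa}$. Therefore
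\[
|\sigma'(t')-\sigma'(t)-(t'-t)|\leq2D(t'-t)^{1-\kappa}+o(T^{-\kappa})(t'-t)\leq3D(t'-t)^{1-\kappa}.
\]

\smallskip
\noindent\textbf{The matching.} By \eqref{eq:equiv} and \eqref{eq:comm},
\[
u^{\sigma(t)}\Phi=\Psi(u^ty),\qquad
b_{\sigma'(t)}u^{\sigma'(t)}\Phi'=u^{\xi(t)}\Psi(\ou^ry)=\Psi(b_tu^ty).
\]
For $t\in A$, both $u^ty$ and $b_tu^ty$ lie in $E$. So uniform continuity gives $d(u^{\sigma(t)}\Phi,u^{\sigma'(t)}\Phi')=o(1)$, uniformly in $t\in A$.

By Proposition \ref{prop:count} there is a time $t\in A$ at which \emph{every} pair
\[
x\in u^{\sigma(t)}\Phi,\qquad\exp(v)x\in u^{\sigma'(t)}\Phi',\qquad|v|\leq\delta,
\]
has $|v^-|<T^{-1-\eta}=o(r)$; otherwise we could select an offending pair at each time. Each point of either set belongs to such a pair with $|v|=o(1)$, and for this pair $|\Ad(a^{-s})v|\leq|v|+|v^-|/r=o(1)$. Applying $a^{-s}$ to both sets, we get
\[
d(u^{r\sigma(t)}a^{-s}\Phi,\ u^{r\sigma'(t)}a^{-s}\Phi')=o(1).
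\]
Both $r\sigma(t)$ and $r\sigma'(t)$ are $O(rT)=o(1)$. As $\zeta$ was arbitrary, \eqref{eq:goal} follows.
\end{proof}

\subsection{Convergence}
We first record that $H$ expands small distances in $Z$.

\begin{lem}[Expansion]\label{lem:exp}
Given $R>1$ and a compact set $K'\subset X_0$, there are $h_0,\dots,h_{2n}\in H$ and $\lambda_0>0$ such that
\[
\max_l\,d(h_l\Phi,h_l\Phi')\geq R\,d(\Phi,\Phi')
\]
whenever $\Phi,\Phi'\in Z$ are contained in $K'$ and $d(\Phi,\Phi')\leq\lambda_0$.
\end{lem}

\begin{proof}
Take $h_l=a^Lu^l$, with $L$ large and then $\lambda_0$ small. Suppose that the inequality fails, and let $\lambda=d(\Phi,\Phi')>0$. By symmetry we may assume that some $x\in\Phi$ is at distance $\lambda$ from $\Phi'$.

The map $(k,w)\mapsto k\exp w$ from $M\times V$ to $G$ is a diffeomorphism near $(e,0)$. As $h_l\Phi'$ is $M$-invariant, there are $w_l\in V$ with $|w_l|\ll R\lambda$ and $\exp(w_l)h_lx\in h_l\Phi'$. The vectors $v_l=\Ad(h_l^{-1})w_l\in V$ are small, and $\exp(v_l)x\in\Phi'$. Three of these $2n+1$ points lie on one $M$-orbit. By \eqref{eq:inj} for $K'$ and the local injectivity of $(k,w)\mapsto k\exp w$, the three corresponding vectors $v_l$ are equal, say to $v$.

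For these three values of $l$ we have $|q_v(l)|=e^{-L}|w_l^+|\ll Re^{-L}\lambda$. Three values determine the quadratic $q_v$, and $q_v$ determines $v\in V$. So $|v|\ll Re^{-L}\lambda$, with a constant independent of $L$. For large $L$ this contradicts $|v|\geq d(x,\Phi')=\lambda$.
\end{proof}

\begin{prop}\label{prop:conv}
As $s\to\infty$, the maps $\Psi_s$ converge in measure to a map $\Psi_\infty:Y\to Z$ that satisfies $\Psi_\infty(u^ty)=u^t\Psi_\infty(y)$.
\end{prop}

\begin{proof}
Fix $0<\zeta<1/(2n+5)$, and write $\phi(y)=d(\Psi_s(y),\Psi_{s'}(y))$. We show that $m_Y\{\phi\geq\zeta\}\leq\zeta$ for all large $s,s'$. Since $Z$ is complete, this gives the limit, and its equivariance follows from Proposition \ref{prop:equiv}.

For $R>1$ and $\lambda>0$, let $\chi:[0,\infty)\to[0,1]$ be the continuous function that equals $0$ on $[0,\lambda/R]$, equals $1$ on $[\lambda,\infty)$, and is an affine function of the logarithm in between. Put $F=\chi\circ\phi$. The maps $h=u^1$ and $h=\ou^1$ are bi-Lipschitz on $Z$, so they change $\chi(d(\Phi,\Phi'))$ by $O(1/\log R)$, uniformly in $\lambda$. By Proposition \ref{prop:equiv} and the uniform continuity of $\chi$,
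\[
\limsup_{s,s'\to\infty}\|F\circ h-F\|_2\ll1/\log R.
\]
By \eqref{eq:gap} and Chebyshev's inequality, we can therefore fix $R=R(\zeta)$ such that, for each $\lambda$ and all sufficiently large $s,s'$,
\begin{equation}\label{eq:conc}
m_Y\{|F-m_Y(F)|\geq\tfrac12\}\leq\zeta.
\end{equation}
By \eqref{eq:tight}, choose a compact $K'\subset X_0$ with $m_Y\{\Psi_s\not\subset K'\}\leq\zeta$ for all $s$. Let $h_l$ and $\lambda_0$ be given by Lemma \ref{lem:exp} for $2R$ and $K'$, and fix $\lambda=\min\{\lambda_0,\zeta\}$.

We claim that $m_Y(F)\neq\frac12$ for all large $s,s'$. If $m_Y(F)=\frac12$, then \eqref{eq:conc} says that $\lambda/R<\phi<\lambda$ outside a set of measure $\zeta$. Discarding sets of total measure at most $(2n+5)\zeta<1$, we find a point $y$ such that
\begin{itemize}
\item $\lambda/R<\phi(y)<\lambda$, and $\phi(h_ly)<\lambda$ for all $l$;
\item $\Psi_s(y)$ and $\Psi_{s'}(y)$ are contained in $K'$;
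\item $d(h_l\Psi_s(y),h_l\Psi_{s'}(y))\leq\phi(h_ly)+\lambda$ for all $l$ (by Proposition \ref{prop:equiv}).
\end{itemize}
Lemma \ref{lem:exp} now gives the contradiction
\[
2\lambda<2R\phi(y)\leq\max_l\,d(h_l\Psi_s(y),h_l\Psi_{s'}(y))<2\lambda.
\]

By Lusin's theorem, $s'\mapsto\Psi_{s'}$ is continuous in measure. So $m_Y(F)$ is a continuous function of $s'$, and it vanishes at $s'=s$. By the claim, $m_Y(F)<\frac12$ for all large $s,s'$. Then \eqref{eq:conc} gives $m_Y\{\phi\geq\zeta\}\leq m_Y\{F=1\}\leq\zeta$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The cohomological equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $D$ large, then $J$ large and $\delta$ as in Proposition \ref{prop:count}, and then $s$ large. By Lemma \ref{lem:dev}, \eqref{eq:tight} and Proposition \ref{prop:conv}, we can arrange that
\[
E=\{y:\Delta(a^sy)\leq D,\ \Psi_s(y)\subset X_J,\ d(\Psi_s(y),\Psi_\infty(y))\leq\delta/2\}
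\]
has measure greater than $\frac12$. For $y\in E$ let
\[
\ell(y)=\min\{|v^-|:|v|\leq\delta,\ \exp(v)\Psi_s(y)\cap\Psi_\infty(y)\neq\emptyset\}.
\]
The set $E_0=\{y\in E:\ell(y)=0\}$ has positive measure. Otherwise, for large $T$, the set $\{y\in E:\ell(y)\geq T^{-1-\eta}\}$ would have measure greater than $\frac12$. By Fubini's theorem, some typical orbit would spend at least half of $[0,T]$ in it. By \eqref{eq:ren}, this contradicts Proposition \ref{prop:count} for $\Phi=\Psi_s(y)$, $\Phi'=\Psi_\infty(y)$, $\sigma=z_s(y,\cdot)$ and $\sigma'(t)=t$.

Next we show that, for almost every $y$, the quantity $z_s(y,t)-t$ is bounded on $\{t\geq0:u^ty\in E_0\}$. By \eqref{eq:tight} we may assume that $\Psi_s(y)\subset X_0$. Since $P^+$ acts freely on $X_0$, the set
\[
Q=\{p\in P^+:p\Psi_s(y)\cap\Psi_\infty(y)\neq\emptyset\}
\]
is a union of at most $n^2$ double cosets $MpM$. In particular it is compact. Suppose that $u^ty\in E_0$, and write $z=z_s(y,t)$. Then $p=u^{-t}\exp(v)u^z$ lies in $Q$ for some $v\in\g^0\oplus\g^+$ with $|v|\leq\delta$. As $N$ is abelian and normal in $P^+$,
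\[
\exp(tU-z\Ad(p)U)=u^tpu^{-z}p^{-1}=\exp(v)p^{-1}.
\]
The right side stays in a compact set. Taking norms in $\g^+$, we get
\[
t-z\,|\Ad(p)U|=O_y(1).
\]
The number $|\Ad(p)U|$ depends only on $MpM$, so it takes finitely many values. Since $z/t\to1$, it equals $1$ once $t$ is large. This proves the boundedness.

By the ergodic theorem, almost every orbit spends a positive proportion of its time in $E_0$. Hence the measurable function
\[
f_s(y)=\lim_{T\to\infty}\ \esssup_{t\geq T,\ u^ty\in E_0}\bigl(t-z_s(y,t)\bigr)
\]
is finite almost everywhere. The cocycle identity gives $f_s(u^ty)-f_s(y)=z_s(y,t)-t$ for all $t$. So $f(y)=e^sf_s(a^{-s}y)$ satisfies \eqref{eq:cob}.
\end{proof}

\subsection{Algebraic structure of the joining}
Here, and only here, we use Ratner's theorem \cite{Rat91}. It states that, on a quotient of a Lie group by a lattice, an ergodic invariant probability measure for a unipotent flow is the $L$-invariant measure on a closed orbit of some closed connected subgroup $L$ containing the flow.

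\begin{proof}[Proof of Theorem \ref{thm:alg}]
Equation \eqref{eq:cob} says that $\Theta(u^ty)=u^{z(y,t)}\Theta(y)$. Hence $\Theta\circ\tilde u^t=u^t\circ\Theta$, and $\Theta$ is invertible with $\Theta^{-1}(y)=\tilde u^{-f(y)}y$. The measure $\Theta_*\nu$ is $u^t$-invariant. It is carried by the $m_Y$-generic points, because $\Theta$ preserves orbits. So $\Theta_*\nu=m_Y$, and $\rho_0=(\id\times\Theta)_*\rho$ is a nontrivial ergodic joining of $u_X^t$ and $u_Y^t$.

Let $L\subset G_X\times G_Y$ be the group that Ratner's theorem attaches to $\rho_0$, with Lie algebra $\mathfrak l$. As the marginals of $\rho_0$ are Haar measures, $\mathfrak l$ projects onto $\g_X$ and onto $\g_Y$. Hence $\mathfrak l\cap\g_X$ and $\mathfrak l\cap\g_Y$ are ideals of $\g_X$ and $\g_Y$. There are no compact factors, so both ideals vanish by Moore's theorem and Lemma \ref{lem:prod}. Thus $\mathfrak l$ is the graph of an isomorphism $\g_Y\to\g_X$ taking $U_Y$ to $U_X$. Since $G_X$ has trivial center, this integrates to a covering $\varphi:G_Y\to G_X$, and $L=\{(\varphi(g),g):g\in G_Y\}$. Therefore each $R_g$ preserves $\rho$.

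An $L$-orbit has countable fibers over $Y$, so almost every $\rho_y$ is atomic. By Theorem \ref{thm:compact}, it is then uniform on a finite set of constant cardinality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
If $g\in G_Y$ satisfies $gu^tg^{-1}=u^{e^st}$, then
\begin{equation}\label{eq:R}
R_g(x,y)=\bigl(\varphi(g)x,\ \tilde u^{\,e^sf(y)-f(gy)}(gy)\bigr).
\end{equation}
We have a direct product $C=\{u^t\}\times C^\perp$, where the Lie algebra of $C^\perp$ consists of the vectors of $\mathfrak c$ that are Killing-orthogonal to $\mathfrak{sl}_2$. Both factors are normalized by $C$ and by $a_X^s$. For $c\in C_{G_Y}(u_Y)$, write $\varphi(c)=u^{t(c)}\beta(c)$ with $\beta(c)\in C^\perp$. Then $t(\cdot)$ and $\beta$ are homomorphisms, and $\ker d\beta=\R U_Y$ because $d\varphi$ is injective. Set
\begin{gather*}
\alpha(c,y)=t(c)+f(cy)-f(y),\\
\alpha(a_Y^s,y)=f(a_Y^sy)-e^sf(y),\qquad\beta(a_Y^s)=\varphi(a_Y^s)a_X^{-s}\in C.
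\end{gather*}
Part (1) follows from \eqref{eq:cob}. By \eqref{eq:R} and $R_{u^t}=u_X^t\times\tilde u_Y^t$, we have
\[
S_c=R_{u^{-t(c)}c},\qquad S_{a_Y^s}=R_{a_Y^s}.
\]
Parts (2) and (3) follow, since $R$ is a $\rho$-preserving action of $G_Y$ modulo null sets and $t(a_Y^sca_Y^{-s})=e^st(c)$.
\end{proof}

\end{document}
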